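\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\sk}{\par\vskip .4cm}
\newcommand{\head}[1]{\sk\noindent{\sl #1}\ \ }
\newcommand{\pf}{\par\smallskip\noindent{\sl Proof :}\ \ }
\newcommand{\cvd}{\hfill$\Box\!\Box\!\Box$\sk}
\newcommand{\ci}{\circ}
\newcommand{\bu}{\bullet}
\newcommand{\epsi}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\R}[2]{R^{#1}{}_{#2}}
\newcommand{\T}[2]{T^{#1}{}_{#2}}
\newcommand{\Lp}[2]{L^{+#1}{}_{#2}}
\newcommand{\Lm}[2]{L^{-#1}{}_{#2}}
\newcommand{\Lpm}[2]{L^{\pm #1}{}_{#2}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\SO}{SO_{q,r}(N+2)}
\newcommand{\ISO}{ISO_{q,r}(N)}
\newcommand{\Ubig}{U_{q,r}(so(N+2))}
\newcommand{\UN}{U_{q,r}(so(N))}
\newcommand{\Uiso}{U_{q,r}(iso(N))}
\newcommand{\Ud}{U_{\rm diag}}

\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
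\vskip 4em
\begin{center}
{\bf A Short Proof of the Structure Theorem for the}\\[1em]
{\bf Enveloping Algebra of Inhomogeneous Orthogonal
\mbox{\boldmath $q$}-Groups}
\end{center}
\vskip 4em
\begin{abstract}
\noindent
We give an elementary proof of the theorem of Aschieri and Castellani
on $\Uiso$: it is a Hopf subalgebra of $\Ubig$ with an $R$-matrix
formulation, it is a bicovariant bimodule over $\UN$ with a basis of
ordered monomials, and it is paired with $\ISO$.

Freeness follows from one twisted derivation, which by triangularity
of $L^-$ acts as a $q$-derivative in a single variable. No
presentation of the enveloping algebra, Poincar\'e--Birkhoff--Witt
theorem or structure theorem for bicovariant bimodules is used.
\end{abstract}
\vskip 2em
\noindent{\small Subj. class. 17B37, 16T05, 81R50.}
\end{titlepage}

\section{Introduction}

The quantum groups $\ISO$ include deformations of the Poincar\'e
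group, and their quantum Lie algebras and differential calculi are
built inside an algebra of functionals $\Uiso$. Aschieri and
Castellani \cite{AC} found this algebra as an explicit subalgebra $IU$
of $\Ubig$. Their main result (Theorems 5.1--5.5 of \cite{AC}) is:

\sk
i) $IU$ is a Hopf subalgebra of $\Ubig$;

ii) its generators obey $RLL$ and orthogonality relations that close
in $IU$;

iii) for $q_{a\ci}=r$ it is a bicovariant bimodule over $\UN$, freely
generated by the ordered monomials $\eta^i$ in the dilatation and the
translations;

iv) it vanishes on the ideal that defines $\ISO$, and is paired with
$\ISO$.
\sk

The difficult part is iii). In \cite{AC} the coactions are defined on
generators and tested against the commutation relations. This requires
a complete list of relations, which is taken from the isomorphism with
a twisted Drinfeld--Jimbo algebra. Freeness is then deduced from
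Woronowicz's structure theorem \cite{Wor} and from the linear
independence of the functionals $\eta^i$, for which no separate
argument is given; see also \cite{A1,A2}. For Drinfeld--Jimbo algebras
the analogous decompositions come from the Radford--Majid theorem
\cite{Radford,Majid1,Majid3,Grabowski}, and monomial bases come from
the Poincar\'e--Birkhoff--Witt theorem \cite{Lusztig}. Both must then
be transferred to the algebra of functionals.

In this paper we prove i)--iv) working with functionals throughout.
The main step is to differentiate a supposed linear relation among the
monomials with respect to the last translation generator that occurs
in it. Since $L^-$ is triangular, the earlier generators behave as
constants, and a relation of lower degree results. This gives linear
independence and freeness at once. The coactions are obtained by
composing functionals with a substitution, so there are no relations
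to test. The $R$-matrix formulation is obtained by taking block
diagonal parts.

The tools are known. Twisted derivations are a standard test of linear
independence in Nichols algebras and quantum groups
\cite{Nichols,Lusztig} (see \cite{AAM} for a recent use), and ours is
close to Majid's braided partial derivatives \cite{Majid2}. Deriving
coactions from a projection is Radford's idea \cite{Radford}, applied
to the $q$-Poincar\'e group in \cite{Majid1}. That the $\eta^i$ span
$IU$ is seen, as in \cite{AC}, from the $RLL$ relations. What we add
is the direct use of the derivation on the $L^-$ functionals, with
coefficients in the homogeneous subalgebra, in place of the structure
theorems.

From the literature we take only the construction of $\SO$ and of its
regular functionals \cite{FRT,Resh,Schirr}, recalled in Section 2 and
at the start of Section 4. Statements i)--iv) are proved in Section 5.
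For freeness we assume that $r$ is not a root of unity. This is tacit
in \cite{AC}, and it is necessary ({\sl Note 5.1}). We do not revisit
the differential calculi to which \cite{AC} applies these results.

\section{$\SO$ and its $R$-matrix}

Let $N\geq 1$. Capital indices run over $0,\ldots,N+1$ and lower case
indices over $1,\ldots,N$. We write $\ci=0$, $\bu=N+1$ and
$A'=N+1-A$. The indices fall into three {\sl blocks}, labelled by
$|\ci|=0$, $|a|=1$, $|\bu|=2$. All sums are written explicitly, except
in Sweedler's notation.

The nonzero complex parameters $r,q_{AB}$ satisfy $q_{AA}=r$ and
$q_{AB}q_{BA}=q_{AB}q_{AB'}=r^2$, with $q_{AB}=r$ if $B=B'$. Set
$\lambda=r-r^{-1}$, $\rho_A=N/2-A$ for $A<A'$, and
$\rho_{A'}=-\rho_A$ for all $A$. Let $\theta^{AB}$ be $1$ for $A>B$
and $0$ otherwise. The $R$-matrix is
\begin{equation}
\R{AB}{CD}=w_{AB}\,\de^A_C\de^B_D+\lambda\,\theta^{AC}
\left(\de^A_D\de^B_C-r^{\rho_A-\rho_C}\de^{A'B}\de_{C'D}\right),
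\label{R}
\end{equation}
where $w_{AB}=r^{1+\de_{AB}-\de_{AB'}}/q_{AB}$. Its inverse is
obtained by inverting $r$ and all the $q_{AB}$. We have
\begin{equation}
w_{AB'}=w_{A'B}=w_{AB}^{-1}~,\qquad w_{\ci\ci}=r~,\qquad
w_{a\ci}=w_{\ci a}^{-1}=r/q_{a\ci}~.
\label{w}
\end{equation}

\head{Remark 2.1 :} By (\ref{R}), an off-diagonal entry of $R$ or
$R^{-1}$ in row $AB$ and column $CD$ vanishes unless
\[
A>C~,\qquad B<D~,\qquad |A|+|B|=|C|+|D|~.
\]
The entries $\R{ab}{cd}$ form the $R$-matrix of $SO_{q,r}(N)$.
\sk

The Hopf algebra $\SO$ has generators $\T{A}{B}$ and unit $I$. Its
relations are $R_{12}T_1T_2=T_2T_1R_{12}$, orthogonality for the
metric $C_{AB}=C^{AB}=r^{-\rho_A}\de_{AB'}$, and $\det_{q,r}T=I$. The
co-structures are
\begin{equation}
\Delta(\T{A}{B})=\sum_E\T{A}{E}\otimes\T{E}{B}~,\quad
\epsi(\T{A}{B})=\de^A_B~,\quad
\kappa(\T{A}{B})=r^{\rho_B-\rho_A}\T{B'}{A'}~.
\label{cos}
\end{equation}

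\section{$\ISO$ as a quotient of $\SO$}

Let $H$ be the two-sided ideal generated by the $\T{A}{B}$ with
$|A|>|B|$. This inequality implies $|B'|>|A'|$, and for every $E$ it
implies $|A|>|E|$ or $|E|>|B|$. By (\ref{cos}), $H$ is therefore a
Hopf ideal. Following \cite{inson} one defines
\begin{equation}
\ISO\equiv\SO/H~.
\end{equation}
The canonical projection $P$ is a Hopf algebra epimorphism.

\section{Regular functionals on $\SO$}

The matrices of functionals $L^\pm$ are the representations of the
algebra $\SO$ given by
\begin{equation}
\Lp{A}{B}(\T{C}{D})=\R{CA}{DB}~,\qquad
\Lm{A}{B}(\T{C}{D})=(R^{-1})^{AC}{}_{BD}~.
\label{LT}
\end{equation}
By {\sl Remark 2.1}, $L^+$ is upper and $L^-$ is lower triangular.
Under convolution their entries generate the Hopf algebra $\Ubig$,
with unit $\epsi$. Its co-structures $\Delta',\epsi',\kappa'$ are the
transposes of the product, unit and antipode of $\SO$:
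\begin{equation}
\begin{gathered}
\Delta'(\Lpm{A}{B})=\sum_E\Lpm{A}{E}\otimes\Lpm{E}{B}~,\qquad
\epsi'(\Lpm{A}{B})=\de^A_B~,\\
\kappa'(\Lpm{A}{B})=r^{\rho_A-\rho_B}\Lpm{B'}{A'}~.
\end{gathered}
\label{cosL}
\end{equation}
The $RLL$ relations are
\begin{equation}
R_{12}L^\pm_2L^\pm_1=L^\pm_1L^\pm_2R_{12}~,\qquad
R_{12}L^+_2L^-_1=L^-_1L^+_2R_{12}~.
\label{RLL}
\end{equation}
The orthogonality relations
\begin{equation}
\sum_{A,B}C^{AB}\Lpm{C}{B}\Lpm{D}{A}=C^{DC}\epsi~,\qquad
\sum_{A,B}C_{AB}\Lpm{B}{C}\Lpm{A}{D}=C_{DC}\,\epsi
\label{CLL}
\end{equation}
say that $L^\pm$ and $\kappa'(L^\pm)$ are inverse matrices. We use
only that these relations hold, never that they are complete.
\sk

We name the first column of $L^-$:
\begin{equation}
\xi^A\equiv\Lm{A}{\ci}~,\qquad g\equiv\xi^\ci~.
\end{equation}
The $\xi^a$ are the translations, and $g$ is the dilatation, with
inverse $\Lm{\bu}{\bu}$. In the relation
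\begin{equation}
\sum_{E,F}\R{AB}{EF}\Lpm{F}{D}\Lm{E}{C}
=\sum_{E,F}\Lm{A}{E}\Lpm{B}{F}\R{EF}{CD}
\label{comp}
\end{equation}
take first $A=C=\ci$, and then $(A,B,C,D)=(d,d,d,\ci)$ with the lower
sign. By triangularity one term survives on each side, and we get
\begin{align}
g\,\Lpm{B}{D}&=(w_{\ci B}/w_{\ci D})\,\Lpm{B}{D}\,g~,\label{gL}\\
\Lm{d}{d}\,\xi^d&=w_{dd}\,w_{\ci d}\;\xi^d\,\Lm{d}{d}~.\label{Kxi}
\end{align}

For nonnegative integers $i=(i_1,\ldots,i_N)$ write
$\xi^i=(\xi^1)^{i_1}\cdots(\xi^N)^{i_N}$ and $\deg i=\sum_a i_a$. Let
$\Xi$ be the algebra generated by $\xi^1,\ldots,\xi^N$. The next lemma
is the usual ordering of the quantum orthogonal plane \cite{FRT}.

\head{Lemma 4.1} If $r^4\neq1$, the $\xi^i$ span $\Xi$, and
$\xi^\bu g\in\Xi$.

\pf Put $y_E=\xi^{E'}\xi^E$ and $s_a=\sum_{E<a}r^{-\rho_E}y_E$. The
component $(a,b,\ci,\ci)$ of (\ref{comp}), with the lower sign, is
\begin{equation}
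(r-\lambda\theta^{ab})\,\xi^a\xi^b
=w_{ab}\,\xi^b\xi^a-\lambda\,\de^{a'b}\,r^{\rho_a}s_a~.
\label{plane}
\end{equation}
For $(a,b)=(1,N)$ it shows that $s_1=r^{-\rho_\ci}\xi^\bu g$ lies in
$\Xi$.

Let $m$ be the least index with $m\geq m'$. If $N$ is odd, the case
$a=b=m$ gives $\lambda s_m=(1-r)y_m$. If $N$ is even, then
$s_m=s_{m'}+y_{m'}$, and the cases $(m,m')$ and $(m',m)$ give
\[
\lambda s_m=r^{-1}(y_m-y_{m'})=-r\,(y_m-y_{m'})~,
\]
whence $s_m=0$. For either parity it follows that, when $a>a'$, $s_a$
is a combination of the $y_e=\xi^{e'}\xi^e$ with $e\geq m$. These have
$e'\leq(N+1)/2<a$.

Thus for every $a>b$, (\ref{plane}) expresses $\xi^a\xi^b$ through
products $\xi^c\xi^e$ with $c<a$. Any word that is not ordered is then
a combination of lexicographically smaller words of the same length,
and the lemma follows by induction.
\cvd

\section{The enveloping algebra $\Uiso$}

Let $\Lc^\pm$ be the block diagonal part of $L^\pm$:
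\begin{equation}
\Lc^\pm=\begin{pmatrix}\Lpm{\ci}{\ci}&0&0\\0&\Lpm{a}{b}&0\\
0&0&\Lpm{\bu}{\bu}\end{pmatrix}.
\end{equation}
The algebra $IU$ of \cite{AC} is the unital subalgebra of $\Ubig$
generated by the entries of $L^-$ and $\Lc^+$. We call $\Ud\subseteq
IU$ the subalgebra generated by the entries of $\Lc^+$ and $\Lc^-$. As
in \cite{AC}, $\UN$ denotes the subalgebra generated by the
$\Lpm{a}{b}$ (see {\sl Note 5.3}).

\head{Theorem 5.1} $IU$, $\Ud$ and $\UN$ are Hopf subalgebras of
$\Ubig$, and $IU$ annihilates $H$.

\pf By (\ref{cosL}) and triangularity, the generators of each of the
three algebras span a subcoalgebra stable under $\kappa'$. By
(\ref{LT}) and {\sl Remark 2.1},
\begin{equation}
L^-(\T{C}{D})=0~~\mbox{if }C>D~,\qquad
\Lc^\pm(\T{C}{D})=0~~\mbox{if }|C|\neq|D|~.
\label{vanish}
\end{equation}
So the representations $L^-$ and $\Lc^+$ vanish on the generators of
$H$, hence on $H$. The functionals that vanish on the co-ideal $H$
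form an algebra.
\cvd

Define $\Rc$ by deleting from $R$ the entries $\R{AB}{CD}$ with
$|A|\neq|C|$, or equivalently with $|B|\neq|D|$. What is left is the
diagonal of $R$ and the entries $\R{ab}{cd}$. The matrix $\Rc$ is
triangular and invertible, and $\Rc_{12}=\Lc^+_2(T_1)$ by (\ref{LT}).

\head{Theorem 5.2} The matrices $L^-$ and $\Lc^+$ satisfy
\begin{align}
R_{12}\Lc^+_2\Lc^+_1&=\Lc^+_1\Lc^+_2R_{12}~,&
\Rc_{12}\Lc^+_2\Lc^+_1&=\Lc^+_1\Lc^+_2\Rc_{12}~,\label{pp}\\
R_{12}L^-_2L^-_1&=L^-_1L^-_2R_{12}~,&
\Rc_{12}L^-_2\Lc^-_1&=\Lc^-_1L^-_2\Rc_{12}~,\label{mm}\\
&&\Rc_{12}\Lc^+_2L^-_1&=L^-_1\Lc^+_2\Rc_{12}~,\label{pm}
\end{align}
as well as (\ref{cosL}) and (\ref{CLL}) with $\Lc^+$ in place of
$L^+$.

\pf On matrices that are all upper, or all lower, block triangular,
taking the block diagonal part is multiplicative. We apply this to
(\ref{RLL}), grouping the index pairs $(A,B)$ into blocks in three
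ways; the triangularity of $R$ is given each time by {\sl Remark 2.1}.

Grouping by $|A|+|B|$ turns the $L^+L^+$ relation into the first
equation of (\ref{pp}). Grouping by $|B|$ turns that equation into the
second, and the $L^+L^-$ relation into (\ref{pm}). Grouping by $|A|$
turns the $L^-L^-$ relation into the second equation of (\ref{mm}).
Likewise the block diagonal parts of the inverse matrices $L^+$ and
$\kappa'(L^+)$ are inverse to each other, which is (\ref{CLL}) for
$\Lc^+$. Formulas (\ref{cosL}) restrict to $\Lc^+$ by triangularity.
\cvd

We now come to the main step. Consider the monomials
\begin{equation}
\eta^i=g^{i_\ci}(\xi^1)^{i_1}\cdots(\xi^N)^{i_N}~,\qquad
i_\ci\in\mathbb{Z}~,\quad i_1,\ldots,i_N\geq0~.
\end{equation}
Let $\Gamma\subseteq IU$ be the algebra generated by $\UN$, $g^{\pm1}$
and the $\xi^a$. Let $G$ be the multiplicative group generated by the
numbers $q_{a\ci}/r$.

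\head{Theorem 5.3} Suppose that $r$ is not a root of unity.
\begin{description}
\item[a)] $IU$ is a free right $\Ud$--module with basis $\{\xi^i\}$.
\item[b)] If $r^k\notin G$ for all $k\neq0$, then $\Gamma$ is a free
right $\UN$--module with basis $\{\eta^i\}$.
\item[c)] If $q_{a\ci}=r$ for all $a$, then $IU=\Gamma$, and $IU$ is a
free right $\UN$--module with basis $\{\eta^i\}$.
\end{description}

\pf {\bf a)} {\sl The $\xi^i$ generate.} Let $X$ be the span of the
$\xi^a$, and $Y$ the span of the entries of any one block of $\Lc^+$
or $\Lc^-$. By (\ref{pm}) and (\ref{mm}),
\[
\Lc^+_2L^-_1=\Rc^{-1}L^-_1\Lc^+_2\,\Rc~,\qquad
\Lc^-_1L^-_2=\Rc\,L^-_2\Lc^-_1\,\Rc^{-1}~.
\]
Since $\Rc^{\pm1}$ preserves the block of each index, this gives
\begin{equation}
YX\subseteq XY~.
\label{YX}
\end{equation}
Hence $\Xi\,\Ud$ is an algebra. It contains $\xi^\bu$ by {\sl Lemma
4.1}. It contains $\Lm{\bu}{a'}$, which is a multiple of
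$\kappa'(\xi^a)=-\sum_b\kappa'(\Lm{a}{b})\,\xi^bg^{-1}$. It therefore
contains all the generators of $IU$, and
$IU=\sum_i\xi^i\,\Ud$ by {\sl Lemma 4.1}.

\smallskip\noindent
{\sl The $\xi^i$ are independent.} For $f\in IU$ put
$\T{A}{B}*f\equiv f_{(1)}\,f_{(2)}(\T{A}{B})\in IU$. Then
\begin{equation}
\T{A}{B}*(ff')=\sum_E(\T{A}{E}*f)(\T{E}{B}*f')~.
\label{mult}
\end{equation}
Define
\begin{equation}
\sigma(f)\equiv\T{\bu}{\bu}*f~,\qquad
\partial_df\equiv\T{d'}{\bu}*f~.
\end{equation}
Since $IU$ annihilates $\T{\bu}{E}$ for $E\neq\bu$, the map $\sigma$
is multiplicative. By (\ref{LT}) and (\ref{w}) it rescales the
generators,
\begin{equation}
\sigma(\Lm{A}{B})=w_{B\ci}\,\Lm{A}{B}~,\qquad
\sigma(\Lc^{+A}{}_B)=w_{\ci B}^{-1}\,\Lc^{+A}{}_B~,
\label{sigma}
\end{equation}
so it is an automorphism of $IU$ and of $\Ud$. In particular
$\sigma(\xi^A)=r\,\xi^A$.

By (\ref{vanish}), every element of $\Ud$ sends $T$ to a block
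diagonal matrix. So $\T{E}{\bu}*h=0$ for $h\in\Ud$ and $E\neq\bu$, and
(\ref{mult}) gives
\begin{equation}
\partial_d(fh)=(\partial_df)\,\sigma(h)~,\qquad h\in\Ud~.
\label{leib1}
\end{equation}
Next, $\Delta'(\xi^a)=\xi^a\otimes g+\sum_b\Lm{a}{b}\otimes\xi^b$, and
from (\ref{LT}) and (\ref{R}) we read
\[
g(\T{d'}{E})=\alpha\,\de^{d'}_E~,\qquad
\xi^b(\T{d'}{E})=\beta\,\de^b_d\,\de^\bu_E~,
\]
with $\alpha=w_{\ci d}\neq0$ and
$\beta=\lambda r^{\rho_\ci-\rho_d}\neq0$. Hence (\ref{mult}) also
gives
\begin{equation}
\partial_d(\xi^af)=\alpha\,\xi^a\,\partial_df
+\beta\,\Lm{a}{d}\,\sigma(f)~.
\label{leib2}
\end{equation}

For $a<d$ the last term is absent, because $L^-$ is lower triangular.
For $a=d$ and $f=(\xi^d)^n$ it equals
$\beta(\alpha\tau)^n(\xi^d)^n\Lm{d}{d}$ by (\ref{Kxi}), where
$\tau=r\,w_{dd}$ is $r^2$ or $r$. Starting from $\partial_d\epsi=0$ we
obtain, for every ordered monomial in $\xi^1,\ldots,\xi^d$ alone,
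\begin{equation}
\partial_d\,\xi^i=\beta\,\alpha^{\deg i-1}\,
(1+\tau+\cdots+\tau^{i_d-1})\;\xi^{i-e_d}\,\Lm{d}{d}~.
\label{qder}
\end{equation}
Here $e_d$ is the $d$-th unit vector, and the right hand side is zero
if $i_d=0$. If $i_d>0$ the numerical factor, which we call $c_i$, is
nonzero because $\tau$ is not a root of unity.

Suppose that $\sum_i\xi^ih_i=0$, where $i$ runs over a finite nonempty
set and $0\neq h_i\in\Ud$. Choose such a relation with
$\max_i\deg i$ as small as possible; this number is positive. Let $d$
be the largest index such that $\xi^d$ occurs in one of the monomials.
Applying $\partial_d$ and using (\ref{leib1}), (\ref{qder}) we find
\[
\sum_{i:\ i_d>0}\xi^{i-e_d}\;\big[c_i\,\Lm{d}{d}\,\sigma(h_i)\big]=0~.
\]
The brackets are nonzero elements of $\Ud$, since $\Lm{d}{d}$ is
invertible. This is a relation of smaller degree, a contradiction.

\smallskip\noindent
{\bf b)} By (\ref{gL}), $\eta^i$ is a nonzero multiple of
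$\xi^ig^{i_\ci}$. By (\ref{gL}), (\ref{YX}) and {\sl Lemma 4.1}, these
elements generate $\Gamma$ as a right $\UN$--module. In view of a), it
remains to see that the sum $\sum_kg^k\,\UN$ is direct. By
(\ref{sigma}) and (\ref{w}), its $k$-th term is spanned by
eigenvectors of $\sigma$ with eigenvalues in $r^kG$. These cosets are
disjoint.

\smallskip\noindent
{\bf c)} The characters $\Lp{\ci}{\ci}$ and $g^{-1}=\Lm{\bu}{\bu}$
send $\T{C}{D}$ to $w_{C\ci}\de^C_D$ and $w_{\ci C}\de^C_D$, and these
values now coincide. So $\Lp{\ci}{\ci}=g^{-1}$ and $\Lp{\bu}{\bu}=g$.
Thus $\Ud\subseteq\Gamma$, and $IU=\Gamma$ by a). Since $G=\{1\}$,
b) applies.
\cvd

\head{Note 5.1 :} The hypothesis on $r$ is necessary in c). For
$q_{a\ci}=r$ the character $g$ sends $T$ to
${\rm diag}(r^{-1},1,\ldots,1,r)$. If $r^n=1$ then $g^n=\epsi$, and
the $\eta^i$ are not even distinct.

\head{Note 5.2 :} Part b) is the extension to general $q_{a\ci}$ that
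is indicated after Theorem 5.3 of \cite{AC}, where $\Gamma$ is also
denoted $IU$. For functionals some condition on the parameters is
needed. Take $N\geq2$, $q_{\ci1}=r^2$, and all other independent
$q_{AB}$ equal to $r$. The characters $g$ and $\Lp{1}{1}$ then both
send $T$ to ${\rm diag}(r^{-1},r,1,\ldots,1,r^{-1},r)$, so $g$ lies in
$\UN$. Part a) holds for all $q_{AB}$.

\head{Theorem 5.4} Let $q_{a\ci}=r$ for all $a$, with $r$ arbitrary.
Then $IU$, with the bimodule structure given by its product, is a
bicovariant bimodule over $\UN$. The coactions $\de_L,\de_R$ are
algebra maps that equal $\Delta'$ on $\UN$ and satisfy
\begin{equation}
\de_L(g)=\epsi\otimes g~,\qquad
\de_L(\xi^a)=\sum_b\Lm{a}{b}\otimes\xi^b~,\qquad
\de_R(\eta^i)=\eta^i\otimes\epsi~.
\label{coact}
\end{equation}

\pf Let $\Fc$ be the free algebra on symbols $t^A{}_B$ with
$|A|\leq|B|$, and set the other entries of the matrix $t$ to zero.
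With the matrix coproduct, $\Fc$ is a bialgebra that maps onto $\ISO$.
By {\sl Theorem 5.1} we may regard $IU$ as a subalgebra of the dual
algebra $\Fc^*$. The substitution
\[
p~:~t\longmapsto{\rm diag}(I,\,t^a{}_b,\,I)
\]
is a bialgebra endomorphism of $\Fc$. So $\pi(f)\equiv f\circ p$ is an
algebra endomorphism of $\Fc^*$. We claim that
\begin{equation}
\pi(L^-)={\rm diag}(\epsi,\,\Lm{a}{b},\,\epsi)~,\qquad
\pi(\Lc^+)={\rm diag}(\epsi,\,\Lp{a}{b},\,\epsi)~.
\label{pi}
\end{equation}
Both sides of each equation are representations of $\Fc$, so we need
only compare them on generators. We use {\sl Remark 2.1} and
$w_{a\ci}=w_{\ci a}=w_{a\bu}=w_{\bu a}=1$. They agree on $t^c{}_d$,
because $L^-(t^c{}_d)$ and $\Lc^+(t^c{}_d)$ are block diagonal with
first and last diagonal entries $\de^c_d$. They agree on every other
$t^C{}_D$, because there $\Lpm{a}{b}(t^C{}_D)=\de^a_b\de^C_D$.

By (\ref{pi}), $\pi$ maps $IU$ onto $\UN$ and is the identity on
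$\UN$. It respects $\Delta'$ and $\epsi'$ on generators, hence on all
of $IU$. Set
\begin{equation}
\de_L\equiv(\pi\otimes id)\Delta'~,\qquad
\de_R\equiv(id\otimes\pi)\Delta'~.
\end{equation}
These are coactions because $\pi$ is a coalgebra map. They are algebra
maps equal to $\Delta'$ on $\UN$, which gives their compatibility with
the bimodule structure. Coassociativity gives bicovariance:
\[
(id\otimes\de_R)\de_L(f)=\pi(f_{(1)})\otimes f_{(2)}\otimes
\pi(f_{(3)})=(\de_L\otimes id)\de_R(f)~.
\]
Finally, (\ref{cosL}) and (\ref{pi}) give the first two formulas of
(\ref{coact}) and $\de_R(\xi^A)=\xi^A\otimes\epsi$, which implies the
third.
\cvd

\head{Note 5.3 :} The same comparison on generators shows that, for
$q_{a\ci}=r$, the $\Lpm{a}{b}$ are the pull-backs of the $L^\pm$
functionals of $SO_{q,r}(N)$ along the bialgebra epimorphism
$\Fc\rightarrow SO_{q,r}(N)$, $t\mapsto{\rm diag}(I,\T{a}{b},I)$.
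Pull-back along an epimorphism is injective. So the subalgebra $\UN$
in {\sl Theorems 5.3} c) and {\sl 5.4} is indeed the algebra of
regular functionals on $SO_{q,r}(N)$.

\sk\sk
\noindent{\large{\bf Duality} between $IU$ and $\ISO$}
\sk

Since $IU$ annihilates $H=\ker P$, we can define
\begin{equation}
\langle f,P(a)\rangle\equiv f(a)~,\qquad f\in IU~,\quad a\in\SO~.
\label{bracket}
\end{equation}

\head{Theorem 5.5} Formula (\ref{bracket}) is a pairing of Hopf
algebras: for $f,f'\in IU$ and $x,y\in\ISO$,
\begin{gather*}
\langle ff',x\rangle=\langle f\otimes f',\Delta(x)\rangle~,\qquad
\langle f,xy\rangle=\langle\Delta'(f),x\otimes y\rangle~,\\
\langle\kappa'(f),x\rangle=\langle f,\kappa(x)\rangle~,\qquad
\langle\epsi,x\rangle=\epsi(x)~,\qquad
\langle f,I\rangle=\epsi'(f)~.
\end{gather*}

\pf With $\Ubig$ and $\SO$ in place of $IU$ and $\ISO$, these
identities are the definitions of the operations of $\Ubig$. They
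carry over because the inclusion of $IU$ and the surjection $P$ are
Hopf algebra maps.
\cvd

Statements i) and iv) of the Introduction are {\sl Theorems 5.1} and
{\sl 5.5}, statement ii) is {\sl Theorem 5.2}, and statement iii) is
{\sl Theorem 5.3} c) together with {\sl Theorem 5.4}. This completes
the proof of the structure theorem for $\Uiso\equiv IU$.

\end{document}
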